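\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bDelta}{\boldsymbol{\Delta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\KM}{\mathsf{KM}}
\newcommand{\Hyp}{\mathsf{H}}
\newcommand{\res}{\mathord{\restriction}}
\DeclareMathOperator{\arity}{ar}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\nx}{next}
\DeclareMathOperator{\df}{def}

\title{Half-measurable ptykes and determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kechris expected, and Jeon conjectured, that a half-measurable $n$-ptyx exists exactly when $\bPi^1_{n+1}$-determinacy holds. We prove this for every even $n$ and for $n=1$. For the other odd $n$ we derive it from the Kechris--Martin property of $\bPi^1_{n+2}$. It follows, with no extra hypothesis, that projective determinacy is equivalent to the existence of half-measurable ptykes at all finite levels.
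\end{abstract}

\maketitle

\section{Introduction}

Martin's proof of $\bPi^1_1$-determinacy from a measurable cardinal $\kappa$ \cite{Ma70} has two parts. A coanalytic payoff set is turned into a continuous family of linear orders, and one player is asked to embed the resulting order into $\kappa$. The extra moves are then removed by integrating a strategy against the measure. Little of the measure is needed for this, since the strategy belongs to the next admissible set. Sharps of reals supply what is needed, and Harrington \cite{Ha} proved that they are also necessary.

The higher levels were reached by other means. Martin \cite{Ma80} obtained $\bPi^1_2$-determinacy from a rank-into-rank embedding, and Martin and Steel \cite{MS89} obtained projective determinacy from Woodin cardinals. By work of Neeman and Woodin \cite{Ne95,Ne02,MSW}, $\bPi^1_{n+1}$-determinacy holds if and only if $M_n^\sharp(x)$ exists and is $\omega_1$-iterable for every real $x$.

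Girard's \emph{$n$-ptykes} \cite{Gi,GR} stand to $\Pi^1_{n+1}$-statements as well-orders stand to $\Pi^1_1$-statements. The $0$-ptykes are the well-orders and the $1$-ptykes are the dilators. In unpublished notes, which we know through Jeon's account \cite{Je}, Kechris proposed to lift Martin's first proof to them. A \emph{measurable} $n$-ptyx $\Phi$ carries coherent measures on the sets of embeddings of finite $n$-ptykes into $\Phi$. It is \emph{half-measurable} if the measures are only required on sets in the least admissible set containing $\Phi$ and a real. Jeon constructed a measurable dilator from an iterable rank-into-rank embedding. In \cite[\S7]{Je} he reports that Kechris stated without proof the equivalence of projective determinacy with the existence of half-measurable ptykes at all levels, and left the level-by-level version open. Jeon conjectures that a half-measurable $n$-ptyx exists if and only if $\bPi^1_{n+1}$-determinacy holds.

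This conjecture is the subject of the present paper. For odd $n$, let $\KM_n$ be the Kechris--Martin property of $\bPi^1_{n+2}$, stated in Definition~\ref{def:KM}.

\begin{theorem}[$\mathsf{ZFC}$]\label{thm:main}
Let $n<\omega$.
\begin{enumerate}
\item If there is a half-measurable $n$-ptyx, then $\bPi^1_{n+1}$-determinacy holds.
\item If $n$ is even or $n=1$, then $\bPi^1_{n+1}$-determinacy implies that there is a half-measurable $n$-ptyx.
\item If $n$ is odd, then a half-measurable $n$-ptyx exists under $\bPi^1_{n+1}$-determinacy together with $\KM_n$. One also exists under $\bDelta^1_{n+2}$-determinacy alone.
\end{enumerate}
\end{theorem}

\begin{corollary}
Projective determinacy holds if and only if there is a half-measurable $n$-ptyx for every $n$. If $n$ is even or $n=1$, a half-measurable $n$-ptyx exists if and only if $M_n^\sharp(x)$ exists and is $\omega_1$-iterable for every real $x$.
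\end{corollary}

For odd $n\ge3$ we fall short of an unconditional proof of the conjecture, because we do not prove $\KM_n$. The statement $\KM_1$ is the theorem of Kechris and Martin \cite{KM}. In a series of preprints, Zhu gives the next case of their theorem \cite{Z3} and announces all the higher ones \cite{Z1}. Granting those results under $\bDelta^1_{n+1}$-determinacy, Theorem~\ref{thm:main} yields the conjecture for every $n$. We have not checked them, so we keep $\KM_n$ as a hypothesis.

Zhu's work is also the closest to ours. He constructs measures of restricted complexity from optimal determinacy hypotheses \cite{Z2,Z3}. They are indexed by particular finite trees and rest on a generalization of Jackson's analysis of the projective ordinals. Our measures must be indexed by all finite ptykes and commute with all embeddings, and we use no analysis of that kind. The construction has three steps.
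\begin{enumerate}
\item We prewellorder a class of ordinal-valued functors and obtain a universal $n$-ptyx. At odd levels we use ultrapowers, following Martin and Solovay \cite{MSo}. At even levels we use a comparison game modelled on the periodicity theorems \cite[Ch.~6]{Mo}.
\item We define filters by a game in which the first player to produce an ill-founded order loses. This rule comes from the games of Solovay and Martin for partition properties of $\omega_1$. We play many strategies at once, as in \cite{MS08}, and bound their outputs by trees, as in \cite{Ke91}.
\item We show that the filters decide the required sets. This uses either an ultraproduct by Martin's cone filter or $\KM_n$.
\end{enumerate}

\section{Determinacy}

This section collects what we use from determinacy. We work in $\mathsf{ZFC}$. For $C\subseteq\omega\times\R$ put $C_y=\{i\mid (i,y)\in C\}$. Let $\Game$ be the game quantifier, and let
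\[\Gamma_k=\Game^k({<}\omega^2\text{-}\bPi^1_1).\]
We write $M_0(x)$ for $L[x]$.

\begin{theorem}[Harrington, Martin, Neeman, Woodin \cite{Ha,Ma83,Ne95,Ne02,MSW}]\label{thm:NW}
Assume $\bPi^1_{n+1}$-determinacy. Then every $\Gamma_n$ game is determined. Moreover, for $k\le n$, a set $A$ is in $\Gamma_{k+1}$ if and only if there are a real $z$, a formula $\varphi$ and $j<\omega$ such that
\[x\in A\iff M_k(z,x)\models\varphi(z,x,\aleph_1,\dots,\aleph_j).\]
\end{theorem}

\begin{lemma}\label{lem:closure}
Assume $\bPi^1_{n+1}$-determinacy and let $1\le k\le n$. Then $\bPi^1_{k+1}\subseteq\Gamma_k\subseteq\bDelta^1_{k+2}$. Let $\Lambda$ be $\Gamma_k$ or $\bDelta^1_{k+2}$. Then $\Lambda$ is closed under Borel preimages, and if $C^1,\dots,C^j\in\Lambda$ and $D\in\bSigma^1_2$, then $\{y\mid (C^1_y,\dots,C^j_y,y)\in D\}\in\Lambda$.
\end{lemma}
\begin{proof}
The inclusions follow by counting quantifiers, using determinacy of the games involved. Closure under Borel preimages and finite disjoint sums is clear from the definitions. So for the last claim we may assume that $j=1$ and that $C^1_y$ computes the parameter of $D$. If $\Lambda=\Gamma_k$, then $C^1_y$ is defined in $M_{k-1}(z,y)$ by one formula from fixed indiscernibles, and Shoenfield absoluteness applies. If $\Lambda=\bDelta^1_{k+2}$, then $y\mapsto C^1_y$ is a total function with graph in $\Lambda$.
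\end{proof}

If $\Lambda$ is determined, then by Martin's cone lemma a set in $\Lambda$ which is Turing invariant on a cone contains or misses a cone. Suppose that $B\in\Gamma_k$ and that every section $B_x$ contains or misses a cone. Then $\{x\mid B_x\text{ contains a cone}\}=\Game B\in\Gamma_{k+1}$, since either player can force the run into a given cone.

\section{Ptykes}

In this section we present ptykes as denotation systems and prove two facts about them that need no determinacy.

\subsection{Defining ptykes}

\begin{definition}
The only $(-1)$-ptyx is $\varnothing$. Suppose $(n-1)$-ptykes and their embeddings are defined, and write $X^d$ for the set of embeddings $d\to X$. An \emph{$n$-preptyx} $P$ is a set of \emph{terms}, each having a finite $(n-1)$-ptyx $\arity(t)$ as its arity, together with a linear order on
\[P(X)=\{t(f)\mid t\in P,\ f\in X^{\arity(t)}\}\]
for every $(n-1)$-ptyx $X$. We require that each embedding $g\colon X\to Y$ induce an increasing map $t(f)\mapsto t(gf)$. We call $P$ an \emph{$n$-ptyx} if every $P(X)$ is a well-order. An \emph{embedding} $e\colon P\to P'$ is an arity-preserving map on terms such that $t(f)\mapsto e(t)(f)$ is increasing for every $X$.
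\end{definition}

For $n=1$ this is the definition of a dilator in \cite[\S3]{Je}. In general it is the normal form of Girard's functors preserving direct limits and pullbacks \cite{GR,GN}.

The words finite and countable refer to the set of terms. Every subset of a preptyx is a preptyx. Ptykes are rigid because well-orders are, so we identify each finite ptyx with a fixed hereditarily finite copy. The comparison of $s(f)$ with $t(g)$ depends only on their \emph{diagram}, which is the finite ptyx $\ran f\cup\ran g$ with the two maps into it. By induction on $n$, two arities have only finitely many diagrams, and a finite list of arities carries only finitely many preptykes. Thus a preptyx is a relational structure in a countable language. As a set, it consists of its terms, their arities and its true comparisons.

Fix a real $z_0$ coding the finite ptykes and the relation $\ll$ of \S\ref{sec:amalg} on finite diagrams. All Turing reductions are relative to $z_0$. A descending sequence involves only countably many terms, so it suffices to test a preptyx on countable arguments. Hence the countable $n$-ptykes form a $\bPi^1_{n+1}$ set.

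The terms $t$ of arity $d$ are well-ordered by comparing $t(\mathrm{id})$ in $P(d)$. Renaming the $\alpha$th of them $(d,\alpha)$ gives the \emph{canonical copy} of $P$. If $d$ is finite, list its terms and order $X^d$ lexicographically. This is a well-order, and embeddings $X\to Y$ preserve it.

\subsection{Forms and trees}

\begin{definition}
Let $d$ be a finite $(n-1)$-ptyx. A \emph{$d$-form} $R$ is defined like a countable $n$-preptyx, except that its arguments are pairs $(X,f)$ with $f\in X^d$. Each term $s$ has an arity extending $d$, and $R(X,f)$ consists of the $s(g)$ with $g$ extending $f$. The form is \emph{sound} if every $R(X,f)$ is a well-order. We then write $|R|(X,f)$ for its order type.
\end{definition}

A functorial linear order whose elements are specified by an integer and finitely many terms of $X$ is a form: take those terms together with $\ran f$ as the arity. So forms are closed under countable sums and under $R\mapsto\omega^R$. For $h\colon d\to d'$ we have the $d'$-form $R^h(X,f)=R(X,fh)$. For a term $t$ of a countable ptyx $P$, let $P\res t$ be the form sending $(X,f)$ to the part of $P(X)$ below $t(f)$.

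We will meet trees whose nodes are given by integers and embeddings of finite ptykes into $X$. We order the successors of a node first by the integers and then lexicographically, and we take the Kleene--Brouwer order. The result is functorial in $X$. It is a well-order exactly when the tree is well-founded, and then its order type is at least the rank of the tree.

The following normal form goes back to Girard.

\begin{lemma}\label{lem:normal}
For every $\bPi^1_{n+1}$ set $A$ there are finite $n$-ptykes $p_s$, for $s\in\omega^{<\omega}$, increasing with $s$, such that $x\in A$ if and only if $p_x=\bigcup_kp_{x\res k}$ is a ptyx.
\end{lemma}
\begin{proof}
The case $n=0$ is classical. For $n>0$, write $x\notin A\iff\exists y\,(x,y)\in B$ with $B\in\bPi^1_n$, and let $d_{s,u}$ be a family for $B$. Let $p_x(X)$ be the Kleene--Brouwer order on the tree of pairs $(u,g)$, where $u\in\omega^{<\omega}$ and $g$ embeds $d_{x\res|u|,u}$ into $X$. A branch is an embedding of some $d_{x,y}$ into $X$. So $p_x$ is a ptyx if and only if no $d_{x,y}$ is. There is one term for each $u$. Let $p_s$ consist of the $u$ whose length and entries are less than $|s|$. It depends only on $s$, and it is a ptyx because its trees have finite height.
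\end{proof}

\subsection{Amalgamation}\label{sec:amalg}

Let $B$ be an $m$-ptyx and let $X,X'\supseteq B$ be preptykes. For $a\in X(Y)$ and $a'\in X'(Y)$, write $a\ll a'$ if there are an $(m-1)$-ptyx $Y'\supseteq Y$ and $b\in B(Y')$ such that $a\le b\le a'$, with at least one inequality strict.

Call a ptyx $Y^*\supseteq Y$ \emph{rich} if every finite ptyx extending a finite $u\subseteq Y$ embeds into $Y^*$ over $u$. Given such a $Y^*$ and $a\notin B(Y)$, let $\nx_B(a)$ be the least element of $B(Y^*)$ above $a$, or $\infty$ if there is none.

\begin{lemma}\label{lem:amalg}
\begin{enumerate}
\item Every $(m-1)$-ptyx $Y$ has a rich extension. The relation $a\ll a'$ depends only on $B$, the two terms and their diagram. For $a,a'\notin B(Y)$ it is equivalent to $\nx_B(a)<\nx_B(a')$.
\item Let $\langle X_i\mid i<\alpha\rangle$ be $m$-preptykes any two of which intersect in $B$. For $a\in X_i(Y)$ and $a'\in X_j(Y)$ outside $B(Y)$, with $i<j$, put $a'<a$ if $a'\ll a$, and $a<a'$ otherwise. This makes $\bigcup_iX_i$ a preptyx, which is a ptyx if every $X_i$ is.
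\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $m$. For $m=0$ take $Y^*=\varnothing$. For $m>0$, use (2) at level $m-1$ to amalgamate $Y$ with each finite extension of each finite $u\subseteq Y$, and then to amalgamate the results over $Y$. This gives a rich $Y^*$.

Let $u$ be the finite set of terms of $Y$ occurring in $a$ and $a'$. A witness to $a\ll a'$ lies in a finite extension of $u$, and every such extension embeds into $Y^*$ over $u$. This proves (1).

For (2), put $\pi(a)=(\nx_B(a),0)$ for $a\notin B(Y)$ and $\pi(b)=(b,1)$ for $b\in B(Y)$. The order described compares first $\pi$, then the index $i$, and then the order of $X_i(Y)$. So it is linear, and it is a well-order if every $X_i(Y)$ is. It is functorial by (1).
\end{proof}

\section{Half-measurable ptykes}

We now state Kechris' definition, following \cite[\S4]{Je}, and prove Theorem~\ref{thm:main}(1). Let $\Ad(\Phi,x)$ be the least admissible set containing $\Phi$ and the real $x$. A ptyx is \emph{universal} if every countable ptyx of its level embeds into it.

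\begin{definition}
A universal $n$-ptyx $\Phi$ is \emph{half-measurable} if for each finite $n$-ptyx $p$ there is a countably complete ultrafilter $\mu_p$ on the algebra $\bigcup_{x\in\R}\mathcal P(\Phi^p)\cap\Ad(\Phi,x)$ such that the following hold.
\begin{enumerate}
\item (Coherence) For $h\colon p\to p'$, we have $U\in\mu_p$ if and only if $\{e\mid eh\in U\}\in\mu_{p'}$.
\item ($\omega_1$-completeness) If $P$ is a countable $n$-ptyx, $p_i\subseteq P$ is finite and $U_i\in\mu_{p_i}$ for $i<\omega$, then some embedding $e\colon P\to\Phi$ has $e\res p_i\in U_i$ for all $i$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:det}
If $\Phi$ is a half-measurable $n$-ptyx, then $\bPi^1_{n+1}$-determinacy holds.
\end{proposition}
\begin{proof}
This is Martin's argument, given for measurable dilators in \cite[\S4]{Je}. Let $\langle p_s\rangle$ be the family of Lemma~\ref{lem:normal} for a payoff set $A$, and let $z$ code it. In the auxiliary game, I accompanies $x(2k)$ with an embedding of $p_{x\res(2k+1)}$ into $\Phi$ extending his previous one. He loses if he cannot move. If I wins this closed game, he wins the game for $A$.

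Otherwise II wins. The game tree belongs to $\Ad(\Phi,z)$, so the rank of the initial position is an ordinal of $\Ad(\Phi,z)$. Therefore the strategy $\tau$ that plays the least integer lowering the rank is in $\Ad(\Phi,z)$. Give $\tau$ the value $0$ at all other positions. For $s$ of odd length, let $\sigma(s)$ be the unique $i$ with $\{e\in\Phi^{p_s}\mid\tau(s,e)=i\}\in\mu_{p_s}$. If some $x\in A$ followed $\sigma$, then $\omega_1$-completeness would give an embedding of $p_x$ producing an infinite run against $\tau$. So $\sigma$ wins for II.
\end{proof}

\section{The universal ptyx}

The converse is proved by an induction through the even levels, which also keeps track of complexity. For even $k$, let $\Hyp_k$ be the following statement.

\begin{quote}
There is a canonical half-measurable $k$-ptyx $\Omega_k$ whose measures extend, coherently and $\omega_1$-completely, to all sets definable with parameters over some $\Ad(\Omega_k,x)$. Moreover, for each finite $p$ and each formula $\varphi$, the set of reals $z$ such that
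\[\{e\in\Omega_k^p\mid\Ad(\Omega_k,z)\models\varphi(\Omega_k,z,e)\}\in\mu_p\]
belongs to $\Gamma_{k+1}$.
\end{quote}

Taking $p=\varnothing$, we see that each first-order statement about $\Ad(\Omega_k,z)$ defines a $\Gamma_{k+1}$ set of reals $z$. Recall that a linear order in an admissible set is well-founded if and only if that set contains an isomorphism of it with an ordinal. So well-foundedness and comparison of order types are first-order statements there.

\begin{proposition}\label{prop:zero}
$\bPi^1_1$-determinacy implies $\Hyp_0$.
\end{proposition}
\begin{proof}
Let $\Omega_0=\omega_1$, and let $U\in\mu_p$ if $U$ contains all embeddings of $p$ into some club. The sets in question are constructible from a real, so they are measured by its Silver indiscernibles. Coherence and $\omega_1$-completeness are clear. If $|p|=j$, the displayed set is in $\mu_p$ exactly when $\Ad(\aleph_{j+1},z)\models\varphi(\aleph_{j+1},z,\langle\aleph_1,\dots,\aleph_j\rangle)$. This is a $\Gamma_1$ condition by Theorem~\ref{thm:NW}.
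\end{proof}

\emph{Until the end of \S\ref{sec:odd}, we assume that $n\ge1$, that $\bPi^1_{n+1}$-determinacy holds, and that $\Hyp_k$ holds for all even $k<n$.}

\subsection{Valuations}

\begin{definition}
A \emph{valuation} assigns to each finite $(n-1)$-ptyx $d$ a prewellorder $\preceq_d$ of the sound $d$-forms, subject to three conditions.
\begin{enumerate}
\item[(V1)] If $|R|\le|R'|$ at every argument, then $R\preceq_dR'$. If $|R|<|R'|$ at every argument, then $R\prec_dR'$.
\item[(V2)] For $h\colon d\to d'$, we have $R\preceq_dR'$ if and only if $R^h\preceq_{d'}R'^h$.
\item[(V3)] Suppose $d_0\subseteq d_1\subseteq\cdots$ lie in one ptyx, with inclusions $h_i\colon d_i\to d_{i+1}$. Then there are no sound $d_i$-forms $R_i$ with $R_{i+1}\prec_{d_{i+1}}R_i^{h_i}$ for all $i$.
\end{enumerate}
\end{definition}

A valuation gives a structure $\Psi_n$. Its terms of arity $d$ are the pairs $(d,[R])$, where $[R]$ is a $\preceq_d$-equivalence class. To compare $(d,[R])(f)$ with $(d',[R'])(f')$, compare $R^f$ with $R'^{f'}$ as forms over $\ran f\cup\ran f'$. If they are equivalent, compare $d$ with $d'$ in a fixed enumeration, and then $f$ with $f'$ lexicographically.

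\begin{lemma}\label{lem:Psi}
$\Psi_n$ is a universal $n$-ptyx. More precisely, let $P$ be a countable $n$-ptyx, and for $r\in P$ let $E_r$ be a sound $\arity(r)$-form. If $r(f)\mapsto|E_r|(X,f)$ is strictly increasing on every $P(X)$, then $r\mapsto(\arity(r),[E_r])$ embeds $P$ into $\Psi_n$.
\end{lemma}
\begin{proof}
By (V2), comparisons may be made over any larger finite ptyx, so the order is linear and functorial. By (V3), the forms along a descending sequence would eventually be equivalent. The pairs $(d,f)$ would then descend in a well-order. The embedding criterion follows from (V1), and it applies to $E_r=P\res r$.
\end{proof}

We write $\iota_P$ for the embedding given by the forms $P\res r$.

\subsection{Odd levels}

\begin{proposition}\label{prop:oddval}
If $n$ is odd, there is a valuation such that each $\preceq_d$ is in $\Gamma_n$.
\end{proposition}
\begin{proof}
Let $\Omega=\Omega_{n-1}$, and put $R\preceq_dR'$ if
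\[\{f\in\Omega^d\mid |R|(\Omega,f)\le|R'|(\Omega,f)\}\in\mu_d.\]
This is a total preorder satisfying (V1), and (V2) is coherence. Given a counterexample to (V3), $\omega_1$-completeness yields $e\colon\bigcup_id_i\to\Omega$ for which the ordinals $|R_i|(\Omega,e\res d_i)$ descend. So (V3) holds, and in particular each $\preceq_d$ is well-founded. Soundness is a $\bPi^1_{n+1}$ condition, and the displayed condition is in $\Gamma_n$ by $\Hyp_{n-1}$.
\end{proof}

It follows that $\{(d,R,R')\mid R\preceq_dR'\}$ is in $\bDelta^1_{n+2}$.

\subsection{Even levels}

Let $n$ be even. Here we need a single $\Gamma_n$ definition that works for all $d$. Put $\Omega=\Omega_{n-2}$ and fix a rich extension $\Omega^*$, in which $\nx$ will be computed.

A \emph{$d$-play} is a countable $(n-1)$-preptyx $X\supseteq d$ with a label $\ell(s)\in\omega$ on each term $s\notin d$. It is presented as an increasing sequence of finite labelled substructures beginning with $d$, and repetitions are allowed. An element $a=s(g)$ of $X(\Omega)$ is \emph{bad} if $s\notin d$ and $X(\Omega)$ is ill-founded below $a$. Since $\Omega$ is universal and $d(\Omega)$ is well-ordered, $X$ is a ptyx exactly when it has no bad element.

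The \emph{position} of a bad element $a=s(g)$ is
\[(\nx_d(a),\ell(s))\in(d(\Omega^*)\cup\{\infty\})\times\omega,\]
ordered lexicographically. The \emph{defect} $\df(X)$ is the least position of a bad element. When several bases $d$ lie in one ptyx $P$, we compare positions inside $P(\Omega^*)$. For a sound $d$-form $R$, the \emph{score} of $X$ is
\[
N(R,X)=\begin{cases}(0,\df(X))&\text{if $X$ is not a ptyx,}\\ (1,|R|(X,\mathrm{incl}))&\text{if $X$ is a ptyx.}\end{cases}
\]
Scores are also ordered lexicographically.

Let $d\subseteq d'$. A $d'$-play $X'$ becomes a $d$-play $X'^{\downarrow}$ if we add $1$ to each label and give the label $0$ to the terms of $d'\setminus d$. A $d$-play $X$ becomes a $d'$-play $X^\uparrow$ if we amalgamate $d'$ and $X$ over $d$ by Lemma~\ref{lem:amalg}, listing $d'$ first and keeping the labels. The plays $X$ and $X^\uparrow$ have the same bad elements.

\begin{lemma}\label{lem:convert}
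Suppose that neither $X$ nor $X'$ is a ptyx.
\begin{enumerate}
\item $\df(X')<\df(X'^\downarrow)$.
\item If $\df(X'^\downarrow)\le\df(X)$, then $\df(X')<\df(X^\uparrow)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a'$ be a bad element of $X'^\downarrow$ of least position.

(1) If $a'\notin d'(\Omega)$, then $a'$ is bad in $X'$, with a smaller label and with $\nx_{d'}(a')\le\nx_d(a')$. If $a'\in d'(\Omega)$, then some $a''<a'$ is bad in $X'$, and $\nx_{d'}(a'')\le a'<\nx_d(a')$.

(2) Let $a$ be any bad element of $X$. Then $\nx_d(a')\le\nx_d(a)$, so $a\ll a'$ fails over $d$. We claim that every $b'\in d'(\Omega^*)$ lying above $a$ in $X^\uparrow$ lies above $a'$ in $X'$. Since $d'$ is listed first, there are $Y\supseteq\Omega^*$ and $b\in d(Y)$ with $a<b\le b'$. As $a\ll a'$ fails, we have $a'<b$, which proves the claim.

If $a'\in d'(\Omega)$, take $a''$ as in (1). The claim gives $\nx_{d'}(a'')\le a'<\nx_{d'}(a)$.

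If $a'\notin d'(\Omega)$, the claim gives $\nx_{d'}(a')\le\nx_{d'}(a)$. This inequality is strict when $\nx_d(a')<\nx_d(a)$, because $\nx_d(a')$ then lies between $a'$ and $a$. When $\nx_d(a')=\nx_d(a)$, the label of $a'$ in $X'$ is smaller than that of $a$.

In every case $X'$ has a bad element whose position is smaller than that of $a$ in $X^\uparrow$.
\end{proof}

\begin{proposition}\label{prop:evenval}
If $n$ is even, there is a valuation with $\{(d,R,R')\mid R\preceq_dR'\}\in\Gamma_n$.
\end{proposition}
\begin{proof}
A \emph{rule} is a map on plays such that stage $k$ of the output depends only on stages $\le k$ of the input. Rules are closed under composition, and $\uparrow$ and $\downarrow$ are rules. Put $R\preceq_dR'$ if some rule $\sigma$ satisfies $N(R,X)\le N(R',\sigma X)$ for all $d$-plays $X$. Put $R\prec_dR'$ if some rule always gives strict inequality.

We first prove (V3). Suppose $\sigma_i$ witnesses $R_{i+1}\prec R_i^{h_i}$. By simultaneous recursion on stages, build $d_i$-plays $X_i$ such that $X_i$ is $(\sigma_iX_{i+1})^\downarrow$ delayed by one stage. A delay does not change the score. By Lemma~\ref{lem:convert}(1),
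\[N(R_{i+1},X_{i+1})<N(R_i^{h_i},\sigma_iX_{i+1})\le N(R_i,X_i).\]
All these scores lie in one well-order, so this is impossible. In particular $R\prec_dR$ never holds, and hence $R\preceq_dR'$ excludes $R'\prec_dR$.

Now let I play $X$ and II play $X'$, with II winning if $N(R,X)\le N(R',X')$. By Lemma~\ref{lem:amalg}(1), positions can be compared using $\ll$ and the labels, without reference to $\Omega^*$. So the payoff is expressed by a single formula over $\Ad(\Omega,z)$, where $z$ codes $z_0,d,R,R'$ and the run. By $\Hyp_{n-2}$ it is in $\Gamma_{n-1}$, and the game is determined. A winning strategy for II shows $R\preceq_dR'$, and one for I shows $R'\prec_dR$. Thus $\preceq_d$ is a prewellorder with strict part $\prec_d$, and it is in $\Gamma_n$ uniformly in $d$.

The weak half of (V1) is witnessed by the identity rule. The strict half is witnessed by $\downarrow$ with $d'=d$.

For (V2), we may assume that $h$ is an inclusion. It suffices to show that $\preceq$ and $\prec$ both pass from $d$ to $d'$. Given a witnessing rule $\sigma$, use $X'\mapsto(\sigma(X'^\downarrow))^\uparrow$. If $X'$ is a ptyx, then so is $\sigma(X'^\downarrow)$, and applying $\uparrow$ can only increase the order type of $R'$. If $X'$ is not a ptyx, then either the output is a ptyx or Lemma~\ref{lem:convert}(2) applies. In both of these cases the score strictly increases.
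\end{proof}

From now on, $\Psi=\Psi_n$ is built from the valuation of Proposition~\ref{prop:oddval} or Proposition~\ref{prop:evenval}, according to the parity of $n$.

\section{The half-measurability of the universal ptyx}

We define filters on $\Psi^p$ by a game and prove that they are $\omega_1$-complete. We then show, in two different ways, that they decide enough sets.

\subsection{The game}

Fix an $(n-1)$-ptyx $\Theta$ and a class of embeddings into $\Theta$, called \emph{tests}, as follows.
\begin{itemize}
\item If $n$ is odd, $\Theta=\Omega_{n-1}$ and the only test is the identity.
\item If $n$ is even, $\Theta=\Psi_{n-1}$ and the tests are the maps $\iota_Y$ for countable $Y$.
\end{itemize}
In both cases, a form is sound if it is well-founded at every $(Y,f)$ such that $Y$ is the domain of a test.

Let $p$ be a finite $n$-ptyx. In the \emph{$p$-game} each player builds an $\arity(r)$-form $R_{r,k}$ for every $r\in p$ and $k<\omega$. At each move he adds finitely many terms to finitely many of these forms, specifying their comparisons. He also plays one integer. These integers make up his \emph{side real}.

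The \emph{failure} of a player is the least $(r(\iota f),k)\in p(\Theta)\times\omega$ such that $\iota\colon Y\to\Theta$ is a test and his $R_{r,k}(Y,f)$ is ill-founded. It is $\infty$ if all his forms are sound. A run is \emph{legal} if both failures are $\infty$. In any other run the player with the smaller failure \emph{forfeits}, and I forfeits in case of a tie. A strategy is \emph{fair} if a player following it never forfeits.

The \emph{outcome} of a legal run is the map
\[r\mapsto\Bigl(\arity(r),\Bigl[\sum_{k<\omega}(R^{\rm I}_{r,k}+R^{\rm II}_{r,k})\Bigr]\Bigr)\]
from $p$ to $\Psi$. It need not be an embedding. In all the payoffs below, a player who forfeits loses. Winning strategies will therefore be fair.

\begin{lemma}\label{lem:referee}
For each $p$, the set of legal runs and the set of runs forfeited by I are in $\Gamma_n$.
\end{lemma}
\begin{proof}
Legality is $\bPi^1_{n+1}$. If $n$ is odd, the comparison of the failures is a first-order statement about $\Ad(\Omega_{n-1},z)$, where $z$ codes $z_0$ and the run.

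Let $n$ be even. Given a real $y$, compute the failures using only the tests $\iota_Y$ with $Y\le_Ty$. On a cone of $y$ these are the true failures. To compare them, we need to know three things: which $Y\le_Ty$ are ptykes, which orders $R_{r,k}(Y,f)$ are ill-founded, and the diagram of each pair $\iota_Yf$, $\iota_{Y'}f'$ in $\Theta$. The first is $\bPi^1_n$ and the second is $\bSigma^1_1$. Since $p$ is finite, the third involves only finitely many of the prewellorders that define $\Psi_{n-1}$. By Proposition~\ref{prop:oddval} and Lemma~\ref{lem:closure}, the comparison is in $\Gamma_{n-1}$ as a relation between the run and $y$. Quantifying over a cone gives $\Gamma_n$.
\end{proof}

\subsection{The $\omega_1$-completeness and coherence}

For a fair strategy $\sigma$ in the $p$-game, let $C(\sigma)$ be the set of embeddings $e\colon p\to\Psi$ with the following property. The opponent has one fixed way of building his forms such that, \emph{whatever side real he plays}, the run against $\sigma$ is legal and has outcome $e$.

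\begin{theorem}\label{thm:simul}
Let $P$ be a countable $n$-ptyx. For $i<\omega$, let $p_i\subseteq P$ be finite and let $\sigma_i$ be a fair strategy, for either player, in the $p_i$-game. Then there is an embedding $e\colon P\to\Psi$ with $e\res p_i\in C(\sigma_i)$ for all $i$.
\end{theorem}
\begin{proof}
We define forms $I_{r,k}$ for $r\in P$ and $k<\omega$. Against $\sigma_i$, the opponent will build those with $r\in p_i$. Let $O^{i,v}_{r,k}$ be the forms with which $\sigma_i$ answers when the opponent's side real is $v$.

For $r\in p_i$, let $B^i_{r,k}(Y,f)$ be the Kleene--Brouwer order on the tree of sequences $\langle(u_0,a_0),\dots,(u_l,a_l)\rangle$ such that
\begin{itemize}
\item $u_0\subsetneq\dots\subsetneq u_l$ are finite sequences of integers;
\item $a_j$ is an element at $(Y,f)$ of the finite form of index $(r,k)$ which $\sigma_i$ has built in reply to the opponent's first $|u_j|$ moves, these being played with side integers $u_j$;
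\item $a_0>\dots>a_l$.
\end{itemize}
This tree is ill-founded exactly when some $O^{i,v}_{r,k}(Y,f)$ is. Otherwise its rank is at least $|O^{i,v}_{r,k}|(Y,f)$ for every $v$. Let $B_{r,k}$ be the sum of the $B^i_{r,k}$ over all $i$ with $r\in p_i$. Put
\[
S_{r,k}(Y,f)=\sum_{(r'(f'),k')<(r(f),k)}\bigl(B_{r',k'}(Y,f')+1\bigr),\qquad I_{r,k}=\omega^{S_{r,k}},
\]
where the sum is taken along $P(Y)\times\omega$.

These definitions are made by recursion on moves. Enumerate $P$. At move $t$ the opponent plays, for $k<t$, the terms of $I_{r,k}$ that mention only the first $t$ terms of $P$, indices below $t$, sequences $u$ with length and entries below $t$, and Cantor normal forms of length below $t$. There are finitely many such terms. They and their comparisons are determined by the earlier moves, and every term is eventually played.

We claim that every $B_{r,k}$ is sound. If not, choose a test $\iota\colon Y\to\Theta$ and an ill-founded $B_{r,k}(Y,f)$ with $(r(\iota f),k)$ least in $P(\Theta)\times\omega$. Then some $O^{i,v}_{r,k}(Y,f)$ is ill-founded. Since $\sigma_i$ is fair, the opponent's failure in that run is at most $(r(\iota f),k)$. So there are a test $\iota'\colon Y'\to\Theta$ and an ill-founded $I_{r',k'}(Y',f')$ with
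\[(r'(\iota'f'),k')\le(r(\iota f),k).\]
By the definition of $I_{r',k'}$, some $B_{r'',k''}(Y',f'')$ is ill-founded with $(r''(f''),k'')<(r'(f'),k')$. Applying $\iota'$, we contradict minimality. Hence all the forms are sound, and all the runs are legal.

Let $E_r=\sum_kI_{r,k}$. Fix $(Y,f)$ and put $s_k=|S_{r,k}|(Y,f)$. The $s_k$ strictly increase, and $|O^{i,v}_{r,k}|(Y,f)\le s_{k+1}$. So in each run both summands of index $k$ have order type below $\omega^{s_{k+2}}$. The sum defining the outcome therefore has order type
\[\sup_k\omega^{s_k}=|E_r|(Y,f).\]
By (V1), the outcome at $r$ is $e(r)=(\arity(r),[E_r])$, independently of $i$ and $v$.

Finally, if $r(f)<r'(f')$ in $P(Y)$, then $|E_r|(Y,f)\le|I_{r',0}|(Y,f')<|E_{r'}|(Y,f')$. So $e$ is an embedding by Lemma~\ref{lem:Psi}.
\end{proof}

Let $j\colon\Psi\to\Phi$ be an embedding of ptykes. Call $U\subseteq\Phi^p$ \emph{large} if there is a fair $\sigma$ with $je\in U$ for all $e\in C(\sigma)$. Call $U$ \emph{decided} if $U$ or its complement is large.

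\begin{corollary}\label{cor:filter}
For each $p$, let $\mathcal A_p$ be an algebra of decided subsets of $\Phi^p$. Suppose that $\{e\mid eh\in U\}\in\mathcal A_{p'}$ whenever $h\colon p\to p'$ and $U\in\mathcal A_p$. Then the large sets form countably complete ultrafilters on the $\mathcal A_p$, and these are coherent and $\omega_1$-complete.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:simul} gives $\omega_1$-completeness. With $P=p$, it shows that countably many large sets have a common element. Since all sets in $\mathcal A_p$ are decided, the large ones form a countably complete ultrafilter. If coherence failed for $h\colon p\to p'$, the theorem with $P=p'$ would give an $e$ such that $eh$ lies both in a set and in its complement.
\end{proof}

\subsection{The cone ultraproduct}

We do not know that the admissible sets over $\Psi$ contain only decided sets. We therefore enlarge $\Psi$ to a ptyx whose admissible sets can be read off from countable structures.

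\begin{theorem}\label{thm:ultra}
If $n$ is even, then $\Hyp_n$ holds. If $n$ is odd and $\bDelta^1_{n+2}$-determinacy holds, then there is a half-measurable $n$-ptyx.
\end{theorem}
\begin{proof}
Let $\Lambda=\Gamma_n$ in the first case and $\Lambda=\bDelta^1_{n+2}$ in the second. Then $\Lambda$ is determined, and the valuation is in $\Lambda$ uniformly in $d$.

Let $\Psi^y$ consist of the terms $(d,[R])$ with $R\le_Ty$. Let $\pi_y\colon\Psi^y\to\Phi^y$ be the isomorphism with its canonical copy. Call a Turing invariant function $F$ with hereditarily countable values \emph{tame} if there is $C\in\Lambda$ such that $C_y$ codes $F(y)$ for a cone of $y$. By Lemma~\ref{lem:closure}, $y\mapsto\Phi^y$ is tame, and so is $y\mapsto\pi_y(t)$ for each $t\in\Psi$.

Fix a real $x$. Form the ultraproduct of the structures $\Ad(\Phi^y,x)$ by the cone filter, using only tame functions. Truth in $\Ad(\Phi^y,x)$ is $\bDelta^1_2$ in codes for $\Phi^y$, $x$ and the parameters. So each statement about tame functions holds on a cone or fails on a cone. The structure $\Ad(\Phi^y,x)$ has a uniformly definable well-order, and a code for the least witness to a formula can be chosen in a $\bDelta^1_2$ way. Least witnesses are therefore tame, and \L o\'s's theorem holds.

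The ultraproduct is well-founded because the cone filter is countably complete. We identify it with its transitive collapse. Hereditarily finite sets and $x$ are represented by constant functions. Let $\Omega=[y\mapsto\Phi^y]$, which does not depend on $x$. By \L o\'s's theorem the ultraproduct is admissible, is constructible from $\Omega$ and $x$, and has no admissible element containing them. So it equals $\Ad(\Omega,x)$.

The structure $\Omega$ is a canonical $n$-preptyx. It is a ptyx, since a descending sequence in $\Omega(X)$ would give one in $\Phi^y(X)$ for a cone of $y$. The map $j(t)=[y\mapsto\pi_y(t)]$ embeds $\Psi$ into $\Omega$, so $\Omega$ is universal.

It remains to show that each set
\[U=\{e\in\Omega^p\mid\Ad(\Omega,x)\models\varphi(e,[F])\}\]
is decided. Let $z$ compute $z_0$, $x$ and the base of a cone on which $F$ is invariant and correctly coded. Consider a legal run of the $p$-game with outcome $e$, and let $y$ be the join of $z$ with the run. Then $e$ takes its values in $\Psi^y$. Let I win if $e$ is an embedding and
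\begin{equation}\label{eq:local}
\Ad(\Phi^y,x)\models\varphi(\pi_ye,F(y)).
\end{equation}
By Lemmas~\ref{lem:closure} and~\ref{lem:referee}, this game is in $\Lambda$.

Suppose $\sigma$ wins for I. Let $e\in C(\sigma)$, and let $w$ code the opponent's moves witnessing this. For any $v\ge_T\sigma\oplus w\oplus z$, the run with side real $v$ has outcome $e$ and gives $y\equiv_Tv$. So \eqref{eq:local} holds on a cone, which means that $je\in U$. If $\sigma$ wins for II, the same argument gives $je\notin U$ for all $e\in C(\sigma)$. Hence $U$ is decided, and Corollary~\ref{cor:filter} applies.

We have also shown that $U$ is large exactly when I wins. If the only parameters are $\Omega$ and $x$, we can take $z=z_0\oplus x$, and the payoff is a single $\Lambda$ relation between $x$ and the run. For even $n$ this gives the $\Gamma_{n+1}$ bound required by $\Hyp_n$.
\end{proof}

\subsection{Odd levels and the Kechris--Martin property}\label{sec:odd}

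Let $n$ be odd, and write $\Sigma,\Pi,\Delta$ for $\bSigma^1_{n+2},\bPi^1_{n+2},\bDelta^1_{n+2}$. Under our hypothesis, $\Pi^1_{n+2}$ and its relativizations have the norm and uniformization properties \cite[6B, 6C]{Mo}.

A \emph{coded set} is a set $M$ with a surjection onto it from a $\Delta$ set of reals, such that equality is $\Delta$ in the codes. The complexity of a relation on $M$ means its complexity in the codes. Call $M$ \emph{small} if $\Sigma$ is closed under the quantifier $\forall a\in M$. Applying this closure to a universal set, we see that it also holds for the lightface class relative to some real. Finite products, countable disjoint unions and $\Delta$ subsets of small sets are small.

\begin{definition}\label{def:KM}
$\KM_n$ says that there are a small coded ordinal $\lambda$, whose order is in $\Delta$, and a tree on $\omega\times\lambda$ which is in $\Delta$ and projects to a universal $\bPi^1_{n+1}$ set.
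\end{definition}

Kechris and Martin \cite{KM} proved $\KM_1$ from $\bDelta^1_2$-determinacy, with $\lambda=u_\omega$, sharp codes and the Martin--Solovay tree. We must transfer smallness from $\lambda$ to the terms of $\Psi$. The argument uses methods of $Q$-theory \cite{KMS}.

\begin{lemma}\label{lem:transfer}
Assume $\KM_n$. Then every coded set $M$ with a well-order in $\Delta$ is small.
\end{lemma}
\begin{proof}
The strict order on the codes of $M$ is the projection of a $\Delta$ tree on $\lambda$. The proof of the Kunen--Martin theorem \cite[2G]{Mo} gives a well-founded $\Delta$ tree on $\lambda$ whose rank is at least the length of $M$. Its Kleene--Brouwer order is a small $\Delta$ well-order $H$. For $a\in M$ and $\xi\in H$, let $a\le\xi$ compare their ranks. Then
\[a\le\xi\iff\forall a'<a\ \exists\xi'<\xi\ (a'\le\xi').\]
As $H$ is small, the recursion theorem shows that this relation is in $\Pi$.

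Fix a regular $\Pi^1_{n+2}$-norm on a universal $\Pi^1_{n+2}$ set $V$. Its length $\delta$ has uncountable cofinality. Every $\Pi$ set inherits a norm as a section of $V$, and reals outside $V$ get norm $\infty$. For $\gamma<\delta$, write $a\le_\gamma\xi$ if every pair of codes for $(a,\xi)$ has norm below $\gamma$.

\emph{Claim.} Let $S\subseteq M\times(H\cup\{\infty\})$ be in $\Sigma$. Suppose each $(a,\eta)\in S$ has some $\xi<\eta$ with $a\le\xi$. Then there is $\gamma<\delta$ such that each $(a,\eta)\in S$ has some $\xi<\eta$ with $a\le_\gamma\xi$.

Suppose not. Then $u\in V$ if and only if there is $(a,\eta)\in S$ such that, for every $\xi<\eta$, some pair of codes for $(a,\xi)$ fails to have norm below that of $u$. Since $H$ is small, this puts $V$ in $\Sigma$, which is absurd. The claim follows.

Choose $\gamma_0$ by the claim for $M\times\{\infty\}$. Given $\gamma_i$, let $S_i$ be the $\Sigma$ set of those $(a,\xi)$ having some pair of codes of norm below $\gamma_i$. By ordinary boundedness and the claim, there is $\gamma_{i+1}>\gamma_i$ such that, for every $(a,\xi)\in S_i$,
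\[a\le_{\gamma_{i+1}}\xi\qquad\text{and}\qquad\forall a'<a\ \exists\xi'<\xi\ (a'\le_{\gamma_{i+1}}\xi').\]
Let $\gamma=\sup_i\gamma_i$. Then $\le_\gamma$ equals $\bigcup_iS_i$, so it is in $\Delta$. Let $\rho(a)$ be the least $\xi$ with $a\le_\gamma\xi$. The map $\rho\colon M\to H$ is strictly increasing, and its graph is in $\Delta$.

We next show that $H\setminus\ran\rho$, which is in $\Pi$, is also in $\Sigma$. Work relative to a real that makes everything so far lightface, including the smallness of $H$. By uniformization, there is a uniformly $\Pi^1_{n+2}$ list $\langle V_i\mid i<\omega\rangle$ of sets with at most one element which includes every $\Pi^1_{n+2}$ singleton. Let $Z$ be the set of reals $x$ such that
\[\exists i\ \exists\xi\in H\ \text{for every code $c$ of $\xi$}\ \exists x'\in\Delta^1_{n+2}(c)\ (x'\in V_i\wedge x\le_Tx').\]
This set is countable. It is $\Pi^1_{n+2}$ by smallness and restricted quantification \cite[4D]{Mo}. Its complement is a nonempty $\Sigma^1_{n+2}$ set, so by uniformization it has an element recursive in some $x'$ with $V_i=\{x'\}$. Hence every $\xi\in H$ has a code $c$ with $x'\notin\Delta^1_{n+2}(c)$.

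Let $\beta$ be the norm of the statement $x'\in V_i$. Suppose $\xi\notin\ran\rho$, and let $c$ be such a code. The statement that $c$ codes an element outside $\ran\rho$ has norm below $\beta$, since otherwise $x'$ would be $\Delta^1_{n+2}(c)$. Thus $\xi\notin\ran\rho$ exactly when this statement has norm below $\beta$ for some code of $\xi$. This is a $\Sigma$ condition.

Finally, for $S\in\Sigma$,
\[\forall a\,S(x,a)\iff\forall\xi\in H\,\bigl[\xi\notin\ran\rho\ \vee\ \exists a\,(\rho(a)=\xi\wedge S(x,a))\bigr],\]
and the right side is in $\Sigma$.
\end{proof}

\begin{theorem}\label{thm:odd}
If $n$ is odd and $\KM_n$ holds, then the canonical copy of $\Psi$ is half-measurable.
\end{theorem}
\begin{proof}
Code the term $(d,[R])$ by $(d,R)$. By Proposition~\ref{prop:oddval}, $\Psi$ is a coded set whose relations are in $\Delta$, and it has a $\Delta$ well-order. By Lemma~\ref{lem:transfer} it is small. So is the set $\mathrm{HF}(\Psi)$ of hereditarily finite sets over it.

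Fix a real $x$. Let $\mathfrak M$ be $\mathrm{HF}(\Psi)$ with membership, the arities and comparisons of $\Psi$, and $x$. The class $\Pi$ is normed and closed under both quantifiers over $\mathfrak M$. By the norm induction theorem \cite[7C]{Mo}, every inductive relation on $\mathfrak M$ is in $\Pi$. The relations on $\mathfrak M$ in the next admissible set are both inductive and coinductive \cite{BGM,Ba}, so they are in $\Delta$. That admissible set contains the canonical copy $\Phi$ and the isomorphism $j\colon\Psi\to\Phi$, so it includes $\Ad(\Phi,x)$. By Corollary~\ref{cor:filter}, it therefore suffices to show that every $U\subseteq\Psi^p$ in $\Sigma$ is decided.

Choose $Z\in\bPi^1_{n+1}$ such that a tuple $c$ codes an element of $U$ exactly when $\exists u\,Z(c,u)$. Let I win a legal run if his side real is a pair $(c,u)$ such that $c$ codes the outcome and $Z(c,u)$ holds. Only finitely many $\preceq_d$ are involved, so this game is in $\Gamma_n$ and is determined.

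If $\sigma$ wins for I, then $C(\sigma)\subseteq U$. Suppose $\sigma$ wins for II, and let $e\in C(\sigma)\cap U$. Then I can build the forms witnessing $e\in C(\sigma)$, and play as his side real a code for $e$ together with a witness $u$. This defeats $\sigma$. So $C(\sigma)\cap U=\varnothing$.
\end{proof}

\subsection{Proof of the main theorem}

Part (1) of Theorem~\ref{thm:main} is Proposition~\ref{prop:det}. Proposition~\ref{prop:zero} and Theorem~\ref{thm:ultra} show, by induction on even $n$, that $\bPi^1_{n+1}$-determinacy implies $\Hyp_n$. This proves (2) for even $n$, and it discharges the standing assumption on the $\Hyp_k$. Part (3) follows from Theorems~\ref{thm:odd} and~\ref{thm:ultra}. The case $n=1$ of (2) follows from (3) and the Kechris--Martin theorem. \qed

\section{Final remarks}

The parity of $n$ matters at one point. At even levels the whole valuation is a single $\Gamma_n$ set, so the cone ultraproduct needs only $\Gamma_n$-determinacy. At odd levels each arity has its own $\Gamma_n$ definition, and we can only place their union in $\bDelta^1_{n+2}$.

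Even at odd levels, $\bPi^1_{n+1}$-determinacy alone gives a universal $n$-ptyx with $\omega_1$-complete filters that decide every set which is $\bSigma^1_{n+2}$ in the codes. The last two paragraphs of the proof of Theorem~\ref{thm:odd} show this and do not use $\KM_n$. That hypothesis serves only to put the sets of $\Ad(\Phi,x)$ into this class. A proof directly from the valuation that $\Psi_n$ is small would make the remaining cases of the conjecture independent of the higher Kechris--Martin theory.

\end{document}
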